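\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\I{\mathcal I}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\p{\partial}
\def\m{{\mathfrak m}}

\title[Mirrors and plane waves]{K-theoretic toric mirrors \\ and plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Givental's theorem that the K-theoretic mirror integral of a toric manifold solves the toric $q$-difference system.

We begin with the cohomological prototype. Then we show that, in homogeneous coordinates, the $q$-difference system has constant coefficients in Jackson's derivatives, and the integral is a superposition of their joint eigenfunctions. In a supplement we describe cycles for which the integral converges to a holomorphic solution.
\end{abstract}

\maketitle

\section*{Mirrors and plane waves}

The method of this note is Fourier's: an equation with constant coefficients is solved by any superposition of plane waves whose wave vectors are zeros of its symbol. In toric geometry this is a familiar way to solve the systems of Gelfand, Kapranov and Zelevinsky \cite{GKZ} (see \cite{Ad} for the confluent case). We recall it as a model, and to fix notation.

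Let $\m=(m_{ij})$ be an integer $K\times N$ matrix of rank $K$, such as the weight matrix of a toric manifold $\CC^N//T^K$. It defines the homomorphism
\[ \pi:(\CC^\times)^N\to(\CC^\times)^K,\qquad \pi(x)_i=\prod_j x_j^{m_{ij}} .\]
Denote its kernel by $G$. The fibers of $\pi$ carry the volume form
\[ \omega=\frac{d\ln X_1\wedge\cdots\wedge d\ln X_N}{d\ln Q_1\wedge\cdots\wedge d\ln Q_K},\qquad Q=\pi(X), \]
which is preserved by all translations of $(\CC^\times)^N$. For a given $i$, put
\[ a_j=\max(m_{ij},0),\qquad b_j=\max(-m_{ij},0).\]
In multi-index notation, $\pi(x)_i=x^{a-b}$, and so $t^a=t^b$ for $t\in G$.

In homogeneous coordinates $x$, where $Q=\pi(x)$, the cohomological mirror integral has the form
\[ \I^H=\int_{\gamma\subset G} e^{-\sum_j t_jx_j/z}\,\omega(t).\]
The operator $-z\p_{x_j}$ multiplies the integrand by $t_j$. Therefore $(-z\p)^a\I^H=(-z\p)^b\I^H$. Multiplied by $x^a$, this is the $i$-th toric differential equation.

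\section*{Plane waves in K-theory}

The theorem below is Theorem 2 of Givental's paper \cite{Gi}. Versions with Jackson integrals are due to Iritani \cite{Ir} and, for Fano manifolds of Picard rank $2$, to Milanov and Roquefeuil \cite[Proposition 4.3.15]{MR}. Grassmannians are treated by Givental and Yan \cite{GY}. Our tools are classical: the $q$-derivative is Jackson's \cite{Ja}, formula (4) for its powers is standard, and $q$-analogues of the systems of \cite{GKZ} go back to Gelfand, Graev and Retakh \cite{GGR}. We only apply these ideas to Givental's integral.

The role of the exponential is played by
\[ E(X)=e^{\textstyle\sum_{k>0}X^k/k(1-q^k)} .\]
Replacing $X$ with $qX$ adds $-\sum_{k>0}X^k/k=\ln(1-X)$ to the exponent, so
\begin{equation} E(X)-E(qX)=X\,E(X). \end{equation}
This identity, the only property of $E$ needed for the theorem, persists under analytic continuation. The continuation is $\prod_{n\geq0}(1-q^nX)^{-1}$ for $0<|q|<1$, and $\prod_{n>0}(1-q^{-n}X)$ for $|q|>1$.

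Let $U_j=q^{\sum_i m_{ij}Q_i\p_{Q_i}}$ denote the shift $Q\mapsto(q^{m_{1j}}Q_1,\dots,q^{m_{Kj}}Q_K)$.

\medskip

{\tt Theorem} (Givental). {\em For each $i=1,\dots,K$, the function
\[ \I(Q)=\int_{\Gamma_Q\subset\pi^{-1}(Q)} E(X_1)\cdots E(X_N)\ \omega \]
obeys the equation}
\begin{equation}
\prod_{j:\,m_{ij}>0}\ \prod_{r=0}^{m_{ij}-1}(1-q^{-r}U_j)\ \I
=Q_i\prod_{j:\,m_{ij}<0}\ \prod_{r=0}^{-m_{ij}-1}(1-q^{-r}U_j)\ \I .
\end{equation}

{\tt Remark.} Equation (2) compares integrals over finitely many fibers, those over the points $\pi(q^n)Q$ with $q^n=(q^{n_1},\dots,q^{n_N})$ and integers $n_j\geq 0$. It is understood that these integrals converge, and that {\em the cycle follows the shifts}: $\Gamma_{\pi(q^n)Q}$ is the translate $q^n\Gamma_Q$, up to a deformation which does not change the integral. The proof in \cite{Gi} uses the same convention tacitly, when it passes from shifts of $X$ to shifts of $Q$. We assume nothing else about the cycles, and we return to the convention in the last section.

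\medskip

{\tt Proof.} Write $Q=\pi(x)$ and $\Gamma_Q=x\gamma$ with $\gamma\subset G$. The substitution $X=tx$ gives
\begin{equation} \I=\int_\gamma E(t_1x_1)\cdots E(t_Nx_N)\ \omega(t), \end{equation}
and $U_j$ becomes the shift $T_j:x_j\mapsto qx_j$, with $\gamma$ held fixed.

Put $\nabla_j=x_j^{-1}(1-T_j)$. Then $1-q^{-r}T_j=x_j^{r+1}\nabla_j\,x_j^{-r}$, and the product of these operators telescopes:
\begin{equation} (1-q^{-(n-1)}T_j)\cdots(1-q^{-1}T_j)(1-T_j)=x_j^n\,\nabla_j^n . \end{equation}
Since $Q_ix^b=x^a$, equation (2) divided by $x^a$ reads
\[ \nabla^a\,\I=\nabla^b\,\I .\]
By (1), $\nabla_j$ multiplies the integrand of (3) by $t_j$, and $t^a=t^b$ on $G$. \qed

\medskip

The proof in \cite{Gi} also starts from (1). It introduces the auxiliary integrands $X^rE(X)$, establishes a raising relation between consecutive ones, iterates it for each side of (2), and transfers the results from the torus to the base. In the proof above there is a single integrand on a fixed cycle, and the only computation involving it is the first-order eigenvalue equation (1). What remains of the iteration is formula (4), which involves neither $E$ nor $\m$. The original proof is itself very short, so the simplification is modest, and lies in the structure of the argument more than in its length.

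\section*{Cycles and convergence}

The proof is complete, and this section is not used in it. We show here that the convention on cycles cannot be omitted, and that it holds automatically for a large class of them.

First let $0<|q|<1$ and $\m=(1\ 1)$, which is the case of $\CC P^1$. For small $Q$, take for $\Gamma_Q$ a small circle around the pole $X_1=1$. This cycle does not follow the shift of $X_1$. The integral is a non-zero constant multiple of $E(Q)$, and (2) fails, because
\[ (1-q^{Q\p_Q})^2E(Q)-Q\,E(Q)=-qQ\,E(qQ)\neq 0 .\]

To exclude such cycles, fix a value of $\ln q$ and cut $\CC^\times$ along the spiral $C=\{q^\sigma \mid \sigma\leq 0\}$, which passes through all poles of $E$. We measure distances in $\CC^\times$ by $|d\ln X|$, use the product metric on $(\CC^\times)^N$, and put $\rho(X)=\max_j\big|\ln|X_j|\big|$. Let $\Gamma\subset\pi^{-1}(Q)$ be a locally finite, piecewise smooth cycle of dimension $N-K$. Call it {\em tame} if $e^{-A\rho}$ is integrable on $\Gamma$ for some $A$, and all coordinates of its points stay at distance at least $\epsilon$ from $C$ for some $\epsilon>0$. Recall that for a compact toric manifold, some real linear combination $(c_1,\dots,c_N)$ of the rows of $\m$ has all entries positive.

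\medskip

{\tt Proposition.} {\em Suppose that $|q|>1$ and $\Gamma$ is compact, or that $0<|q|<1$, the toric manifold is compact, and $\Gamma$ is tame. Then
\[ J(s)=\int_{q^s\Gamma}\ \prod_j E(X_j)\ \omega=\int_\Gamma\ \prod_j E(q^{s_j}X_j)\ \omega \]
converges and is holomorphic in a convex neighborhood $W\subset\CC^N$ of $\RR_{\geq0}^N$, and depends only on $\m s$. As a function of $\ln Q+(\ln q)\,\m s$, it is a holomorphic solution of the system {\em (2)}.}

\medskip

{\tt Proof.} Denote the last integrand by $F_s\,\omega$. In the first case $E$ is entire, so $J$ is holomorphic on $W=\CC^N$.

In the second case, let $W$ consist of those $s$ for which every $s_j$ is at distance less than $\epsilon/(2|\ln q|)$ from $\RR_{\geq0}$. Let $S\subset\CC^\times$ be the set of points at distance at least $\epsilon/2$ from $C$. For $\sigma\geq0$ we have $q^{-\sigma}C\subset C$, so multiplication by $q^\sigma$ does not decrease the distance to $C$. Hence $qS\subset S$, and $q^{s_j}X_j\in S$ for all $s\in W$ and $X\in\Gamma$.

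Given $A\geq0$, put $h(X)=|X|^A|E(X)|$ and $R=1+|q|^{-A}$. By (1),
\[ h(qX)=|q|^A\,|1-X|\,h(X)\geq h(X)\qquad\text{for } X\in S,\ |X|\geq R .\]
Thus $h$ is bounded on $S$ by its supremum over $S\cap\{|X|\leq R\}$. This supremum is finite, since the closure of that set in $\CC$ is compact and contains no poles. Consequently $E(X)=O(\max(1,|X|)^{-A})$ on $S$ for every $A$.

On the fiber, $\sum_j c_j\ln|X_j|$ is constant, and therefore
\[ \rho(X)\leq \text{const}\cdot\Big(1+\max_j\ln\max(1,|X_j|)\Big).\]
It follows that $F_s=O(e^{-A\rho})$ on $\Gamma$ for every $A$, locally uniformly in $s\in W$. By Cauchy's inequalities the same is true of the derivatives in $s$. So $J$ converges, is holomorphic, and can be differentiated under the integral sign.

Now, in either case, let $v\in\CC^N$ satisfy $\m v=0$. The vector field $\xi=(\ln q)\sum_j v_jX_j\p_{X_j}$ is tangent to the fiber and preserves $\omega$. Hence the derivative of $F_s\,\omega$ in the direction $v$ is $d(F_s\,\iota_\xi\omega)$. Its integral over $\Gamma$ vanishes by Stokes' formula. For non-compact $\Gamma$, one inserts compactly supported cut-off functions which increase to $1$ and have uniformly bounded gradients, and passes to the limit by the above estimates.

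Since $W$ is convex, $J$ depends only on $\m s$. This means that the cycles $q^s\Gamma$ follow the shifts. As $W+\ZZ_{\geq0}^N\subset W$, the Theorem applies at every $s\in W$. \qed

\medskip

We end with three comments.

(i) For $0<q<1$, the part of a fiber where all $X_j$ are real and negative is, if non-empty, a tame cycle. It is the counterpart of the real Lefschetz thimble in cohomology. The function $\prod_jE(X_j)$ is positive on it, so the resulting solution is non-zero.

(ii) The proof of the Theorem works pointwise in $t\in G$. It therefore applies equally to convergent Jackson integrals, in which $\int_\gamma$ in (3) is replaced with the sum over $t=q^v$, where $v\in\ZZ^N$ and $\m v=0$.

(iii) Tameness is only a sufficient condition. The Theorem covers all cycles which follow the shifts. Like \cite{Gi}, we do not determine which gradient-flow thimbles have this property.

\end{document}
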